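# Generic Dynamics of the Ice Line in the Budyko Energy Balance Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Budyko energy balance model with discontinuous albedo is studied on a closed surface. Heat is transported by both diffusion and averaging, and no symmetry is assumed. One initial temperature can produce many solutions of this model, and its ice line can be singular at all times. We show that neither happens for an open and dense set of initial temperatures. For such data the solution is unique through the birth, disappearance, merging and splitting of ice caps. The ice line sweeps out a $C^1$ surface in space-time and is a regular curve outside a closed null set of times. For steady insolation and almost every value of the greenhouse parameter, an open and dense set of initial temperatures has these properties for all time and converges to asymptotically stable equilibria. The main step is a Sard theorem for the parabolic unstable obstacle problem in two space dimensions.

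## 1. Introduction

This paper asks whether the Budyko Energy Balance Model (EBM) determines the motion of its own ice line. The models of Budyko [5] and Sellers [18] balance absorbed sunlight against outgoing radiation and heat transport. In Budyko's version, ice lies wherever the temperature is below a critical value, and the albedo jumps across the edge of the ice.

The jump is the source of the ice albedo feedback, and it is also what makes the model hard to treat as a dynamical system. Where the temperature is nearly critical and nearly flat, an arbitrarily small cooling can create ice, which then cools the planet at a rate of order one. Uniqueness fails as a result, and the ice line need not be a line.

Widiasih [21] pointed out that a stability theory for ice caps requires both a phase space and a description of the transient motion of the ice line. She supplied them for the zonally symmetric model by adding an equation for the latitude of a single ice line, and obtained a one dimensional attracting invariant manifold. Among her proposed directions were the removal of hemispheric symmetry and the use of diffusion together with averaging. On a planet with geography, ice caps appear, vanish, merge and split, so no fixed list of latitudes can describe them.

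Our goal is to establish ice line dynamics in this generality. We add no equation for the ice line and keep it as the critical isotherm. Earlier theorems on uniqueness and regularity for this problem assume that the unknown solution is nondegenerate or monotone. We prove instead that a transversality property holds for an open and dense set of data, and that it carries the solution uniquely through all changes in the topology of the ice.

Section 2 describes the model, earlier work and the standard estimates that we use. Section 3 states and proves the main result and its two corollaries. Section 4 gives two examples showing the limits of the result, and Section 5 concludes.

## 2. Background

### 2.1. Budyko's EBM with diffusion and averaging

Let $M$ be a smooth, closed, connected Riemannian surface, for example the sphere. The temperature $T(x,t)$ satisfies

$$R\,T_t=Qs(x,t)(1-\alpha)-(A+BT)-C(T-\overline T)+k\Delta T. \tag{2.1}$$

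Here $R,Q,B,k>0$, $C\ge0$, and $\overline T$ is the mean over $M$. The last two terms are Budyko's transport and the diffusive transport used by North [17]. The insolation $s$ is smooth and positive. The albedo is $\alpha=\alpha_1+(\alpha_2-\alpha_1)\iota$, where $\alpha_1<\alpha_2$ are smooth functions on $M$ and the *ice indicator* $\iota$ satisfies

$$\iota=1\text{ where }T<T_c,\qquad \iota=0\text{ where }T>T_c,\qquad 0\le\iota\le1.$$

Scale the metric so that $k=R$, and put $b=(B+C)/R$ and $\kappa=C/R$. Then $u=e^{bt}(T-T_c)$ solves

$$Hu:=u_t-\Delta u=F-g\iota,\qquad F=f+\kappa\overline u, \tag{2.2}$$

where $f,g$ are smooth and $g>0$. Our finite time results use nothing else about $f$ and $g$. The function $-u$ solves an equation of the same form, with ice and water exchanged.

A *solution* is a continuous $u$, with a measurable indicator $\iota$, that satisfies Duhamel's formula for (2.2). Solutions exist for all time, as one sees by smoothing the albedo and passing to the limit. For $t>0$ they lie locally in $W^{2,1}_p$ for all $p<\infty$, and $F$ is Lipschitz. Solutions whose data converge in $C^1(M)$ are precompact in $C([0,t_*];C^1(M))$, and their limits are solutions.

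### 2.2. The ice line

The *ice line* at time $t$ is $\{u(\cdot,t)=0\}$. Nonuniqueness for such equations is classical [11, 13]. Díaz and Tello [10] studied the model on a surface and proved uniqueness under a nondegeneracy condition, assumed of the solution at all times. Díaz, Hernández and Tello [9] proved stabilization toward the set of equilibria. Walsh [19] coupled diffusion with Widiasih's equation and analyzed finite spectral truncations.

For $f=g=1$ and $\kappa=0$, equation (2.2) is the parabolic unstable obstacle problem of solid combustion. Monneau and Weiss [16] proved regularity for its stationary minimizers, while Andersson and Weiss [3] found stationary solutions with cross-shaped and degenerate singularities. Allen and Bokolo-Tamba [1] proved that the moving free boundary is a $C^{1,\alpha}$ hypersurface under the assumption $u_t\ge c>0$. They also showed that $u_t$ can be unbounded even then. Thus solutions are far too rough for the classical Sard theorem.

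The comparison principle alone gives uniqueness for all but countably many members of an increasing family of data. It does not prevent the exceptions from being dense, and it gives no regularity of the ice line. To our knowledge, no open dense set of data with either property was known.

Our use of increasing families follows the work of Figalli, Ros-Oton and Serra on the obstacle problem [12], and of Chodosh, Choi, Mantoulidis and Schulze on mean curvature flow [8]. Other borrowed ideas are credited where they appear.

### 2.3. Notation and standard estimates

In the proofs we reuse the letters of the physical parameters. We write $z=(x,t)$, $Q_r(z)=\overline{B_r(x)}\times[t-r^2,t+r^2]$, and $d(z,z')=\max\{d(x,x'),|t-t'|^{1/2}\}$. Local arguments concern a bounded family of solutions, a compact interval of positive times, and small radii. The letter $\beta$ denotes a positive exponent that may decrease from line to line. We use the Gaussian bounds and the short time expansion of the heat kernel $G$ freely.

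In normal coordinates, the rescaling about $(x_0,t_0)$ is

$$u_r(y,t)=r^{-2}u(x_0+ry,\,t_0+r^2t).$$

It solves $Hu_r=F-g\iota$ for a nearly Euclidean metric.

**(E1) Comparison.** Suppose $u,u'$ have indicators $\iota,\iota'$ and $H(u'-u)\ge g(\iota-\iota')$ in a cylinder. If $u'>u$ on the parabolic boundary, then $u'-u$ is positive and supercaloric. Indeed, $\iota\ge\iota'$ up to the first contact time, so there is no contact.

**(E2) Polynomial approximation.** Since $Hu$ is bounded, $u_t$ and $D^2u$ lie in parabolic BMO. So there is a polynomial $\pi_r$, the sum of an affine function of $y$ and

$$q_r=a_rt+\tfrac12\,y\cdot X_ry,$$

such that $u_r-\pi_r$ is bounded in $W^{2,1}_p(Q_L)$, uniformly in $r$ and polynomially in $L$ (compare [2]). It follows that

$$|q_r-q_{r/2}|\lesssim1,\qquad |q_r|\lesssim\log(1/r),\qquad |a_r-\operatorname{tr}X_r|\lesssim1.$$

If $u$ and $\nabla u$ vanish at the center, the affine part can be omitted.

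**(E3) The time derivative.** Suppose that for all $\rho\in[\rho_0,1]$, the function $Hu_r$ is within $C\rho^{1/4}$ of a function of $y$ alone, in quadratic mean on $Q_\rho$. Then for these $\rho$, $\partial_tu_r$ is within $C'\rho^{1/4}$ of a constant in the same sense. This is Campanato's iteration: on $Q_\rho$, write $u_r$ as a stationary function, plus a caloric function, plus the heat potential of the error.

Near a zero of $u$ with $\nabla u\ne0$, the function $u$ varies in time by $O(\rho^{3/2})$ on any cylinder of radius $\rho$. Hence $\iota$ is independent of time outside a fraction $O(\rho^{1/2})$ of the cylinder. By (E3), $u_t$ is continuous near such a point.

## 3. Statements and Proofs of the Main Result and its Corollaries

### 3.1. The Main Result

**Definition 3.1 (Transversal solutions).** A zero of $u$ is *regular* if $\nabla u\ne0$ there, and *singular* otherwise. A singular point with $t>0$ is *monotone* if, for some $c_1>0$, either $u_t\ge c_1$ a.e. or $u_t\le-c_1$ a.e. in a space-time neighborhood. All other singular points are *degenerate*. A solution is *transversal* on a time interval if it has no degenerate point there.

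**Theorem 3.2 (Main result).** *For every $t_*>0$ there is an open and dense set $\mathcal O(t_*)\subset C^1(M)$ with the following properties.*

1. ***Well-posedness.*** *Each $T_0\in\mathcal O(t_*)$ generates exactly one solution of (2.1) on $[0,t_*]$. This solution depends continuously on $T_0$ in $C([0,t_*];C^1(M))$.*
2. ***Transversality.*** *This solution is transversal on $[0,t_*]$.*
3. ***Full measure.*** *For every $T_0\in C^2(M)$ and almost every $\lambda\in\mathbb R$, the function $T_0+\lambda$ belongs to $\mathcal O(t_*)$ for all $t_*$.*

The two corollaries describe the transient and the final behavior of the ice.

**Corollary 3.3.** *For $T_0\in\mathcal O(t_*)$, the set $\{T=T_c\}$ is an embedded $C^1$ surface in $M\times(0,t_*)$. Outside a closed set of times of measure zero, the ice line is a finite union of disjoint $C^1$ closed curves, moving with the continuous normal velocity $-T_t/|\nabla T|$.*

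**Corollary 3.4.** *Suppose $s$ does not depend on time. For almost every $A$ there is an open and dense set of $T_0\in C^1(M)$ whose solution is unique and transversal for all time, and converges in $C^1$ to an asymptotically stable equilibrium with no singular point.*

The heart of the matter is the following Sard theorem. A *monotone family* consists of solutions $u^\lambda$ of (2.2), with $\lambda$ in an interval and $f$ replaced by $f+\lambda f_1$, such that

$$u^{\lambda'}-u^\lambda\ge c_0(\lambda'-\lambda)\quad\text{at }t=0\text{ for }\lambda'>\lambda.$$

Here $f_1\ge0$ is smooth and $c_0>0$. By (E1), the inequality holds for all $t$.

**Theorem 3.5.** *In a monotone family, almost every $u^\lambda$ has no degenerate point with $t>0$.*

To prove it we compare the size of the set of degenerate points with the sensitivity of $u^\lambda$ to $\lambda$ near them. The hardest points are those where ice is about to form but the cooling rate vanishes. Sections 3.2–3.5 prepare the proof, and Section 3.6 gives it.

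### 3.2. Monotonicity in time

The first lemma is in the spirit of Caffarelli's $\epsilon$-monotonicity [6]. Put

$$E_\sigma=\frac{u_r(y,t+\sigma)-u_r(y,t-\sigma)}{2\sigma}.$$

**Lemma 3.6.** *For each $a>0$ there is $\sigma_0>0$ such that $E_{\sigma_0}\ge a$ on $Q_1$ implies $\partial_tu_r\ge a/2$ on $Q_{1/2}$. The same holds for $-u$.*

*Proof.* Let $\sigma'=(1-\theta)\sigma$ with $\theta\le1/2$, and apply (E2) at scale $\sqrt\sigma$. The polynomial contributes the same constant to both quotients, and the remainder is Hölder continuous in $t$. Also, a primitive of $E_\sigma$ in time is the mean of $u_r$ over $[t-\sigma,t+\sigma]$, which equals $u_r+O(\sigma)$. Hence

$$|E_{\sigma'}-E_\sigma|\lesssim\theta^{1/2},\qquad \Big|\int_{t_1}^{t_2}(E_{\sigma'}-E_\sigma)\,dt\Big|\lesssim\sigma. \tag{3.1}$$

Fix $\theta$ so that the first bound is less than $a/2$.

Suppose $E_\sigma\ge a'$ on $Q_\rho$, where $a'\in[a/2,a]$ and $\rho\ge3/4$. Then $E_{\sigma'}>0$ there. So $\iota(t+\sigma')\le\iota(t-\sigma')$, and $HE_{\sigma'}\ge-C$.

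Put $\tau=\sigma^{1/2}$ and $\ell=\sigma^{1/8}$. For $(y,t)\in Q_{\rho-2\ell}$, let $P_s$ be the Dirichlet heat semigroup of $B_\ell(y)$. Then

$$E_{\sigma'}(y,t)\ge\frac1\tau\int_\tau^{2\tau}P_s[E_{\sigma'}(\cdot,t-s)](y)\,ds-C\tau.$$

Integrate by parts in $s$, using (3.1) and $\|\partial_sP_s\|_{L^\infty\to L^\infty}\lesssim1/s$. This shows that replacing $E_{\sigma'}$ by $E_\sigma$ in the integral costs $O(\sigma/\tau)$. Since $P_s1(y)\ge1-C\tau/\ell^2$, we obtain

$$E_{\sigma'}\ge a'-C(1+a)\sigma^{1/4}\quad\text{on }Q_{\rho-2\ell}.$$

Iterate along $\sigma_j=(1-\theta)^j\sigma_0$. The losses in $a'$ and $\rho$ form geometric series, whose sums are small when $\sigma_0$ is small. ∎

### 3.3. Blow-ups

Fix a singular point $z=(x_0,t_0)$, and put $c=-F(z)$ and $g_0=g(z)$. A *blow-up* is a locally uniform limit $u_0$ of $u_{r_k}$ with $r_k\to0$. It has polynomial growth and solves $Hu_0=-c-g_0\iota_0$ on $\mathbb R^2\times\mathbb R$, where $\iota_0$ is the weak limit of the indicators.

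We use the similarity variables and monotone energy of Giga–Kohn [14] and Weiss [20]. Cut $u$ and $\iota$ off outside a normal chart, and set $U(y,s)=u_r(y,-1)$ with $r=e^{-s/2}$. Unless stated otherwise, integrals and norms in $y$ refer to $d\gamma=(4\pi)^{-1}e^{-|y|^2/4}dy$. By (E2),

$$U_s=\mathcal LU-c-g_0\iota+\mathcal E,\qquad \mathcal L=\Delta-\tfrac12y\cdot\nabla+1,\qquad \int_s^\infty\|\mathcal E\|^2\lesssim e^{-s}. \tag{3.2}$$

The operator $\mathcal L$ is self-adjoint with eigenvalues $1-j/2$, $j\ge0$. Its kernel consists of the quadratic forms minus their means. Define

$$W=\int\Big(\tfrac12|\nabla U|^2-\tfrac12U^2+cU-g_0U^-\Big),\qquad \mathcal D^2=\|U_s\|^2+\|\mathcal E\|^2.$$

Testing (3.2) with $U_s$ and with $U$ gives

$$\frac d{ds}\Big(W+\int_s^\infty\|\mathcal E\|^2\Big)\le-\tfrac12\mathcal D^2, \tag{3.3}$$

$$2W=c\int U-g_0\int U^-+O(\mathcal D\|U\|). \tag{3.4}$$

**Lemma 3.7.** *Either $|q_r|\to\infty$ as $r\to0$, or $q_r$ is bounded. In the second case $\int^\infty\mathcal D^2<\infty$, and every blow-up is self-similar, that is, parabolically homogeneous of degree two, for $t\le0$.*

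*If $z$ is degenerate, then $|a_r|\lesssim1$, and no blow-up has $\partial_tu_0$ equal to a nonzero constant for $t<0$.*

*Proof.* If $q_r$ is bounded along a sequence, so is $W$, and (3.3) gives $\int^\infty\mathcal D^2<\infty$. By (E2) we have $\int U=O(1)$, $\int U^-\gtrsim|q_r|-C$ and $\|U\|\lesssim|q_r|+1$. Thus (3.4) bounds $q_r$ whenever $\mathcal D$ is small. This happens in every late unit interval of $s$, so $q_r$ is bounded. Blow-ups have $U_s=0$.

If $|a_r|$ exceeds a large constant, then $z$ is monotone by (E2) and Lemma 3.6.

Finally, suppose $\partial_tu_0=a>0$ for $t<0$. The function $w=u_0(t+\sigma)-u_0(t-\sigma)$ equals $2a\sigma$ for $t\le-\sigma$. If $w\ge2a\sigma$ at some time, then $w$ stays positive for a further time $a\sigma/g_0$, since $|Hw|\le g_0$. It is therefore supercaloric, and at least $2a\sigma$, during that time. So $w\ge2a\sigma$ everywhere, for every $\sigma$. Lemma 3.6 applied to $u_{r_k}$ shows that $z$ is monotone. The case $a<0$ is symmetric. ∎

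Call a blow-up *ice free* if $\iota_0=0$ for $t<0$, and *ice covered* if $\iota_0=1$ for $t<0$.

**Lemma 3.8.** *If a degenerate point has an ice free blow-up, then $c\ge0$ and all its blow-ups are ice free. For $t\le0$, each is a quadratic form $q(y)\ge0$ with $\Delta q=c$.*

*Proof.* The profile $U_0=u_0(\cdot,-1)$ of an ice free blow-up solves $\mathcal LU_0=c$, so $u_0=at+q(y)$. By Lemma 3.7, $a=0$. Hence $q\ge0$ and $\Delta q=c$.

Let $c=0$. Then $W\to0$, so by (3.4) every blow-up is nonnegative. Since $Hu_0=0$ a.e. on $\{u_0=0\}$, every blow-up is ice free.

Let $c>0$. The function $p_q=\frac c2-q+\frac c8|y|^2$ lies in $\ker\mathcal L$, and

$$p_q\ge\tfrac c{16}(1+|y|^2)\quad\text{wherever}\quad q\le\tfrac c{16}(1+|y|^2). \tag{3.5}$$

If a blow-up is close enough to $q$ on $Q_1\cap\{t\le0\}$, then self-similarity gives $|U_0-q|\le\frac c{16}(1+|y|^2)$ everywhere. So $p_q>0$ wherever $\iota_0>0$. The equation for $U_0$ gives $\int\iota_0p_q=0$, hence $\iota_0=0$. Thus the ice free blow-ups are open and closed in the set of all blow-ups, which is connected. ∎

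### 3.4. Sensitivity of a monotone family

Call $\lambda$ *typical* if $\{u^\lambda=0\}$ has measure zero and $\|u^{\lambda+\delta}-u^\lambda\|_{L^1(M\times[0,n])}=O(|\delta|)$ for each $n$. Almost every $\lambda$ is typical, because the zero sets are disjoint and monotone functions are differentiable almost everywhere.

Write $u=u^\lambda$ and $w_\delta=u^{\lambda+\delta}-u^\lambda$ for $\delta>0$. Then

$$Hw_\delta\ge g\,\mathbf 1_{\{-w_\delta<u<0\}}. \tag{3.6}$$

For a fixed center $z$, let $\mu(\rho)=\min_{Q_\rho(z)}w_\delta$. Applying the Green function of $Q_\rho(z)$ to $w_\delta-\mu(\rho)$ gives, with $\hat\mu=\mu(\rho)/\rho^2$,

$$\frac{\mu(\rho/2)}{\mu(\rho)}-1\gtrsim\frac1{\hat\mu}\int_{-3/4}^{-1/2}\big|\{-\hat\mu<u_\rho(\cdot,t)<0\}\cap B_{1/2}\big|\,dt. \tag{3.7}$$

On the other hand, for typical $\lambda$ the nonincreasing function $m(\rho)=\liminf_{\delta\downarrow0}\mu(\rho)/\delta$ satisfies

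$$c_0\le m(\rho)\lesssim\rho^{-4}. \tag{3.8}$$

The next lemma says that a small amount of ice which fails to spread makes the solution extremely sensitive. Its last step uses the recurrence of diffusion in two dimensions.

**Lemma 3.9 (Thin ice).** *There are $\nu,\epsilon_0>0$ with the following property. Let $\lambda$ be typical, let $u(z_1)<0$, and let $Q=Q_r(z_1)$ with $r\le\epsilon\le\epsilon_0$. Suppose that $F\le\epsilon$ on $Q$ and that the mean of $\iota$ on $Q$ is at most $\epsilon$. Then*

$$\liminf_{\delta\downarrow0}\frac{\operatorname{mean}_Qw_\delta}{\min_Qw_\delta}\ge\exp(\epsilon^{-\nu}).$$

*Proof.* We call the mean of $\iota$ the ice density. There is $\eta_0\in(0,1)$ for which the following holds.

(∗) If $u\le0$ at the center of a cylinder of radius $\rho$ with ice density at most $\eta_0$, then the polynomial $\pi_\rho$ is bounded by a fixed constant.

Otherwise, normalized polynomials would converge to a nonzero caloric polynomial that is nonnegative on $Q_1$ and vanishes at the center. This contradicts the strong maximum principle.

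*Step 1: choice of scale.* The density $\eta(\rho)$ on $Q_{\rho r}(z_1)$ equals $1$ for small $\rho$. Take the largest $\rho<1$ with $\eta(\rho)=(\epsilon\rho)^{1/2}$, and call this value $\eta$. Since $\eta(\rho)\lesssim\epsilon\rho^{-4}$, we have $\eta^2\le\rho\lesssim\eta^{1/5}$. At larger scales $\eta(\rho')\le(\epsilon\rho')^{1/2}$, so (E3) applies.

Rescale $Q_{\rho r}(z_1)$ to $Q_1$. On $Q_4$ the density is at most $2\eta$, the function $u$ is bounded by (∗), and $\|u_t-a\|_{L^2(Q_4)}\lesssim\eta^\beta$ for some constant $a$. Hölder continuity gives $u^-\lesssim\eta^\beta$ on $Q_3$.

Let $Hv=g\iota$ in $Q_4$, with zero parabolic boundary values. Then $0\le v\lesssim\eta^{1/3}$ and $\|v_t\|_{L^2}\lesssim\eta^{1/2}$. The function $P=u+v$ solves $HP=F$, and $|F_t|\lesssim\eta$, so $|P_t-a|\lesssim\eta^\beta$ on $Q_3$. Also $P\gtrsim-\eta^\beta$ on $Q_3$ and $P(0,0)\lesssim\eta^\beta$. Evaluating at $(0,\pm1)$ gives $|a|\lesssim\eta^\beta$. Hence $|P_t|\lesssim\eta^\beta$ on $Q_3$.

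*Step 2: most of the ice is nearly at rest.* We have $\iint|\nabla v|^2\le\iint g\iota v\lesssim\eta^{4/3}$, and $\iota v_t=\iota P_t+\partial_tu^-$ a.e. Test $Hv=g\iota$ with $\zeta^2v_t$, where $\zeta$ is a cutoff supported in $Q_3$, and integrate the term $\partial_tu^-$ by parts. This gives

$$\iint_{Q_2}v_t^2\lesssim\iint_{Q_3}\big(|\nabla v|^2+\iota|P_t|+u^-\big)\lesssim\eta^{1+\beta}.$$

Apply the maximal inequality to $v_t^2$. We obtain $\omega=\eta^\beta$, with $\beta<1$, and a set $Y\subset Q_1\cap\{u<0\}$ with $|Y|\gtrsim\eta$, such that

$$\operatorname{mean}_{Q_\sigma(z_2)}|u_t|\le\omega\qquad\text{for all }z_2\in Y,\ \sigma\le1. \tag{3.9}$$

*Step 3: a persistent ice edge.* For $z_2\in Y$, choose $\sigma$ so that the density on $Q_\sigma(z_2)$ equals $\eta_0$. Then $\sigma\lesssim\eta^{1/4}$. Rescale this cylinder to $Q_1$. By (∗), $u$ is bounded on $Q_2$.

We claim that, for small $\epsilon_0$, the function $u(\cdot,0)$ takes values above $c_1$ and below $-c_1$ in $\overline{B_1}$, with $c_1>0$ fixed. If not, pass to a limit along counterexamples. By (3.9) the limit $u_\infty$ is stationary. It satisfies $\Delta u_\infty\ge g\iota_\infty$, where $\iota_\infty$ has mean $\eta_0$. Since $\Delta u_\infty=0$ a.e. on $\{u_\infty=0\}$, the set $\{u_\infty<0\}$ fills exactly the fraction $\eta_0$ of $B_1$. The strong maximum principle then forces $u_\infty$ to be positive somewhere in $B_1$. This proves the claim.

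Put $L=\omega^{-1/4}$. By (3.9), $\|u(t)-u(0)\|_{L^1(B_2)}\lesssim L^2\omega\ll1$ for $|t|\le L+1$. Interior estimates show that $u(\cdot,t)$ is uniformly Lipschitz and uniformly close to $u(\cdot,0)$ on $B_{3/2}$ for $|t|\le L$. Therefore

$$|\{-\mu<u(\cdot,t)<0\}\cap B_{3/2}|\gtrsim\mu\qquad\text{for }|t|\le L,\ \mu\le c_1/2.$$

*Step 4: exponential growth.* Suppose $w_\delta\ge\mu$ on $B_{3/2}\times[t-\tau,t-1]$, with $\mu\le c_1/2$ and $-L+\tau\le t\le0$. By (3.6) and the lower heat kernel bound,

$$w_\delta(\cdot,t)\gtrsim\mu\int_1^\tau\frac{ds}s\quad\text{on }B_{3/2}.$$

Fix $\tau$ so large that this lower bound exceeds $2\mu$. Since $w_\delta\to0$ as $\delta\downarrow0$, we may iterate over all of $[-L,0]$. In the original variables,

$$\liminf_{\delta\downarrow0}\frac{w_\delta(z_2)}{\min_Qw_\delta}\ge2^{L/\tau-2}.$$

The set $Y$ fills a fraction $\gtrsim\eta\rho^4\ge\eta^9$ of $Q$, and $\eta\le\epsilon^{1/2}$. Fatou's lemma finishes the proof. ∎

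### 3.5. Points where ice is about to form

**Proposition 3.10.** *Let $\lambda$ be typical, and let $z=(x_0,t_0)$ be a degenerate point of $u=u^\lambda$ with an ice free blow-up. Then for all small $\tau>0$,*

$$u(x,t_0-\tau)\ge0\ \text{ if }d(x,x_0)\le5\sqrt\tau,\qquad u(x_0,t_0-\tau)\lesssim\tau^2.$$

*Proof.* Constants may depend on $z$ and $\lambda$. By Lemma 3.8, $W\to c^2/2$. Put

$$\mathcal W=W-\frac{c^2}2+\int_s^\infty\|\mathcal E\|^2,\qquad \eta(s)=\int\iota\,d\gamma.$$

Then $\mathcal W\ge0$ and $\mathcal W'\le-\mathcal D^2/2$.

*Step 1: most scales contain no ice.* For $3\le R\le\log j$, call the integer $j$, or the interval $[j,j+1]$, *$R$-clear* if $U\ge0$ on $\{|y|\le R\}\times[j,j+1]$. Put $m_j=m(e^{-j/2})$ and

$$\epsilon_j(R)=e^{-j/3}+\int_{j-1}^{j+2}\int_{|y|\le2R}\iota\,dy\,ds.$$

If $j$ is not $R$-clear, there is an ice point $z_1$ at a time $t_0-\tau$, with $\tau\in[e^{-j-1},e^{-j}]$, within $R\sqrt\tau$ of $x_0$. Since $c\ge0$, we have $F\le e^{-j/3}$ on $Q_{\sqrt\tau/2}(z_1)$. If $\epsilon_j(R)$ is small, Lemma 3.9 applies to this cylinder. Carrying its conclusion to $z$ with the heat kernel gives

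$$\log\frac{m_{j+3}}{m_{j-J}}\ge(C\epsilon_j(R))^{-\nu}-CR^2,\qquad J=\lceil2\log(2R)\rceil. \tag{3.10}$$

By (3.8), $\log m_j\lesssim j$. Summing (3.10), we find that all but $o(S)$ of the integers in $[S,2S]$ are $R$-clear in each of two cases:

- (a) $R$ is fixed, since then $\epsilon_j(R)\to0$ by Lemma 3.8;
- (b) $R=\log S$, provided that $\epsilon_j(R)\lesssim S^{-\beta}$ on $[S,2S]$.

On an $R$-clear interval, testing (3.2) with $|y|^2-4\in\ker\mathcal L$ gives

$$\eta\lesssim\mathcal D/R^2. \tag{3.11}$$

Steps 2–5 will show that

$$\epsilon_j(5)=O(j^{-N})\quad\text{for every }N. \tag{3.12}$$

*Step 2: the case $c=0$.* By (3.4), $\mathcal W+\int U^-\lesssim\mathcal D\|U\|+e^{-s}$. Testing (3.2) with $1$ gives $\int U=g_0\eta+O(\mathcal D)$. On 3-clear intervals, (3.11) therefore yields

$$\|U\|_{L^1}\lesssim\mathcal D+e^{-s},\qquad \|\nabla U\|^2\lesssim\|U\|^2+\mathcal D^2+e^{-s}.$$

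The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact, so $\|U\|\le\epsilon\|\nabla U\|+C_\epsilon\|U\|_{L^1}$ for every $\epsilon>0$. Hence $\|U\|\lesssim\mathcal D+e^{-s/2}$ and $\mathcal W\lesssim\mathcal D^2+e^{-s}$ on these intervals.

Since $\mathcal W$ is nonincreasing on the other intervals too, (a) shows that it decays exponentially. So do $\|U(s)\|\le\int_s^\infty\mathcal D$ and $\int_s^{s+1}\eta$. This proves (3.12) when $c=0$.

*Step 3: a first rate when $c>0$.* Write

$$U=-a(s)+\tfrac12\,y\cdot X(s)y+V,\qquad a=\operatorname{tr}X-c,\qquad V\perp\ker\mathcal L.$$

Then $\mathcal LV=g_0\iota+U_s-\mathcal E$ and $W-c^2/2=-\frac12\langle\mathcal LV,V\rangle-g_0\int U^-$. Hence

$$\|V\|^2+\mathcal W\lesssim\mathcal D^2+\eta+e^{-s}. \tag{3.13}$$

Fix $R$ and let $S$ be large. Unless $\mathcal W(2S)\lesssim e^{-S}$, (3.11) and (3.13) give $\mathcal D\gtrsim R^2\mathcal W$ on the $R$-clear intervals in $[S,2S]$. So $(1/\mathcal W)'\gtrsim R^4$ there. By (a), $\mathcal W(2S)\lesssim1/(R^4S)$. As $R$ is arbitrary, $\mathcal W(s)=o(1/s)$.

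It follows that $\int_{s/2}^s\|U_s\|=o(1)$. By Lemma 3.8, the rescalings at all scales corresponding to $[s/2,s]$ are therefore within $o(1)$ of one form $q_s$ on $Q_1\cap\{t\le0\}$. Using the scale $s-2\log|y|$ when $|y|\ge1$, we get

$$|U(y,s)-q_s(y)|\le o(1)(1+|y|^2)\qquad\text{for }|y|\le s. \tag{3.14}$$

Test (3.2) with $p_{q_s}$ and use (3.5). For almost all large $s$, on clear and unclear intervals alike,

$$\eta\lesssim\mathcal D+e^{-s}. \tag{3.15}$$

*Step 4: convergence at a power rate.* By (3.15), $\epsilon_j(3)\lesssim j^{-1/2}$. So by (3.10), only $O(S^{1-\nu/2})$ integers in $[S,2S]$ fail to be 3-clear. Apply Cauchy–Schwarz on dyadic blocks. The integral of $\mathcal D$ over all such intervals beyond $s$ is $O(s^{-\nu/4})$.

Projecting (3.2) on $\ker\mathcal L$ gives

$$4a'=-g_0\int\iota\,(|y|^2-4)+O(\|\mathcal E\|),\qquad |X'|\lesssim\int\iota\,(1+|y|^2)+\|\mathcal E\|.$$

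On 3-clear intervals, therefore, $|X'|\le-Ca'+C\|\mathcal E\|$. On the others, $|X'|+|a'|\lesssim\mathcal D$. Since $a\to0$,

$$\int_s^\infty|X'|\lesssim a(s)^++s^{-\beta}.$$

Each late unit interval contains a time with $\mathcal D\lesssim s^{-1/2}$. At that time $\eta+\|V\|^2\lesssim s^{-1/2}$. If $a>0$, then $-a+\frac12y\cdot Xy\le-a/2$ on a disk of area comparable to $a$. Each point of this disk is ice or has $V\ge a/2$. Thus $a\lesssim\eta+\|V\|^2/a^2$, so $a\lesssim s^{-1/6}$.

We conclude that there is a single blow-up form $q$, and that for all large $s$,

$$\|U(s)-q\|\lesssim s^{-\beta}. \tag{3.16}$$

*Step 5: distant ice.* We verify the condition in (b). Let $R=\log S$ and $j\in[S,2S]$. If $q$ has rank two, then (3.14) excludes ice in $1\le|y|\le s$, and the condition follows from (3.15).

Otherwise $q=\frac c2\operatorname{dist}(\cdot,\ell)^2$ for a line $\ell$. The idea is that too much ice would run along $\ell$ and reach $x_0$ before time $t_0$.

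Put $r=e^{-j/2}$ and $\omega=j^{-\beta/2}$, with $\beta$ from (3.16). Near $z$ we have $H(u-q)\lesssim d(z,\cdot)$. Use Duhamel's formula from time $t_0-(2R^2r)^2$, the bound $G\lesssim\tau^{-1}e^{-d^2/(5\tau)}$, Cauchy–Schwarz and (3.16). They give $u_r\le q+\omega$ on $Q_{R^2}\cap\{t\le0\}$. On this set, the function

$$Z=q-u_r+\omega(2+t/R^4)$$

satisfies $0\le Z\lesssim R^4$, $g\iota\le HZ\le C$ and $Z(0,0)=2\omega$. There is ice wherever $Z>q+2\omega$, and $Z\ge q$ on the ice.

Let $\rho=\Lambda\sqrt\omega$, and suppose $Z\ge3\omega$ on $Q_\rho(y,t)$ with $y\in\ell$. Then the strip $\{q<\omega\}$ in this cylinder is ice, and it has volume $\gtrsim\sqrt\omega\,\rho^3$. Hence $Z\gtrsim\Lambda\omega$ on $Q_\rho(y',t')\cap\{t\le0\}$ whenever $|y'-y|\le\rho$ and $3\rho^2\le t'-t\le6\rho^2$. For a large fixed $\Lambda$, this lower bound is again at least $3\omega$.

The property $Z\ge3\omega$ thus travels along $\ell$ at any speed up to $1/(6\rho)\gg R$. It cannot reach $(0,0)$. Therefore:

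(∗∗) For every $y\in\ell\cap B_{4R}$, some point of $Q_\rho(y,-e^{-3})$ has $Z<3\omega$.

Let $(x,t)\in B_{4R}\times[-e,-e^{-2}]$ be an ice point, and let $y$ be the nearest point of $\ell$. Suppose that $h=|x-y|\ge1$. Put $\tau=\theta h^2$ and $\sigma=R^{1/4}\sqrt\tau$, with $\theta$ small and fixed. By (∗∗) and the lower heat kernel bound,

$$\tau^{-1}\int_{B_\sigma(y)}Z(x',t-\tau)\,dx'\le C_\theta\,\omega e^{C\sqrt R}.$$

Duhamel's formula in $B_\sigma(y)$ then gives

$$\tfrac c2h^2\le Z(x,t)\le C\theta h^2+C_\theta\,\omega e^{C\sqrt R}+CR^4e^{-\sqrt R/C}.$$

The last two terms tend to zero as $S\to\infty$, so this is impossible. All the ice in this region therefore lies within distance $1$ of $\ell$. By (∗∗) and $HZ\ge g\iota$, its volume is $O(\omega)$ per unit length of $\ell$. Hence $\epsilon_j(R)\lesssim R\omega$, and (b) applies.

On $R$-clear intervals, $\eta\lesssim e^{-R^2/4}$. Now (3.13) gives $\mathcal W(2S)\lesssim e^{-(\log S)^2/4}$, and (3.12) follows from (3.15).

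*Step 6: conclusion.* By (3.10), (3.12) and $\log m_j\lesssim j$, every large $j$ is 5-clear. This is the first assertion.

For the second, choose $t_1<t_0$ close to $t_0$ and write

$$u(x_0,t)=P(x_0,t)-\int_{t_1}^t\int_MG(x_0,x,t-t')\,g\iota\,dx\,dt',\qquad HP=F.$$

The function $P$ is a smooth function plus $\kappa\int\overline u\,dt$, so $P_{tt}$ is bounded near $z$.

Wherever the integrand is nonzero, $\tau=t-t'$ satisfies $\xi:=d(x_0,x)^2/(4\tau)\ge25/4$. The Euclidean kernel has $\partial_\tau^2G=\tau^{-2}(\xi^2-4\xi+2)G$, and $\xi^2-4\xi+2\ge\xi^2/3$ in this range. The short time expansion therefore gives $\partial_\tau^2G\ge-C$ on $M$ in the same range.

Hence $u(x_0,t)-C(t_0-t)^2$ is concave just before $t_0$. Its value and left derivative at $t_0$ vanish, by Lemma 3.8. So it is nonpositive. ∎

### 3.6. Proof of the Sard theorem

We need two covering facts. The first follows Bates [4], and the second is a simple form of quantitative stratification [7].

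**Lemma 3.11.** *Let $Y$ be a bounded subset of Euclidean $\mathbb R^2$, with $n=2$, or of parabolic $\mathbb R^2\times\mathbb R$, with $n=4$. A function $\varphi:Y\to\mathbb R$ has an image of measure zero in each of the following cases.*

1. *$|\varphi(z)-\varphi(z')|\lesssim d(z,z')^n$.*
2. *$|\varphi(z)-\varphi(z')|\lesssim d(z,z')^{7/4}$, and for every small $\theta$ and every $z\in Y$ the following holds for a set of integers $k$ of lower density at least $0.99$: the points of $Y$ within $2\theta^k$ of $z$ lie within $\theta^{k+1}$ of a line of constant time.*

*Proof.* (1) Extend $\varphi$ to the closure of $Y$. Null subsets have null image, by covering. In a small ball of radius $r$ about a density point, any two points of $Y$ are joined within $Y$ by $O(N^{n/2})$ steps of length $r/N$, for any fixed $N$. So the oscillation of $\varphi$ on this ball is $o(r^n)$, and the density points also have null image.

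(2) Use the nested grids of mesh $\theta^k$, with $1/\theta$ a large integer. Distribute a unit mass by dividing the mass of each cell equally among those of its children that meet $Y$. There are at most $\theta^{-4}$ such children. For the cell containing $z$, there are at most $C/\theta$ at the scales in the hypothesis. So this cell has mass at least $\theta^{3k/2}$ for all $k\ge k(z)$. The set $\{k(z)\le k_0\}$ is thus covered by $\theta^{-3k/2}$ cells for each $k\ge k_0$, and its image has measure $O(\theta^{k/4})$. ∎

We also need an area estimate that expresses the instability of the cross found in [16]. Let $p\in C^1(\mathbb R^2)$ be homogeneous of degree two and change sign. Given $N$, every $\tilde p$ close enough to $p$ in $C^1(B_1)$ satisfies

$$|\{-\mu<\tilde p<0\}\cap B_{1/2}|\ge N\mu\qquad\text{for }0<\mu\le\mu_0(N,p). \tag{3.17}$$

Indeed, on each circle $|y|=\sigma\in[\sigma_0,1/2]$ this set has length $\gtrsim\mu/\sigma$, and $\sigma_0$ can be taken as small as we wish.

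*Proof of Theorem 3.5.* On a Borel set of typical parameters of full measure, $\lambda\mapsto u^\lambda$ is continuous. By Lemma 3.6, the pairs $(\lambda,z)$ with $z$ degenerate for $u^\lambda$ form a relatively closed set.

If the theorem fails, there is therefore a set $\Sigma$ of typical parameters of positive measure, with a Borel choice of degenerate points $z(\lambda)$ in a small compact coordinate cylinder. This choice is injective, and

$$c_0|\lambda'-\lambda|\le|u^\lambda(z(\lambda'))|. \tag{3.18}$$

By Lemma 3.7 and Egorov's theorem, we may shrink $\Sigma$ so that one of the following holds uniformly on it: either $|q_r|\to\infty$, or $|q_r|\le C$ and $\int_s^\infty\|U_s\|^2\to0$. In the second alternative we divide $\Sigma$ according to the type of blow-up. We show that $\Sigma$ is null in each of the three resulting cases.

*Case 1: $|q_r|\to\infty$.* Since $a_r$ is bounded, every limit of $u_r/|q_r|$ is a nonzero harmonic quadratic form. In the plane such a form is nondegenerate.

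Let $\lambda<\lambda'$ have points $z=(x,t)$ and $z'=(x',t')$ at distance $r\to0$. Rescale $u^{\lambda'}-u^\lambda$ by $r$, and divide by the larger of the two numbers $|q_r|$. Any limit has the form $p'(y-y')-p(y)\ge0$, with $p,p'$ harmonic forms that are not both zero. By Liouville's theorem it is constant, so $p=p'$ and $y'=0$. Thus $d(x,x')=o(r)$, and $r^2=|t-t'|$ for small $r$.

Take $\delta=\lambda'-\lambda$ in (3.7), with center $z$. For $\rho\ge\sqrt r$,

$$\mu(\rho)\le\mu(r)\le|u^\lambda(z')|\lesssim r^2\log(1/r)\ll\rho^2.$$

So (3.17) applies to $u_\rho/|q_\rho|$. Since $|q_\rho|\lesssim\log(1/\rho)$, taking $N$ large gives a fixed $\rho_0$ with

$$\frac{\mu(\rho/2)}{\mu(\rho)}\ge1+\frac2{\log_2(1/\rho)}\qquad\text{for }\sqrt r\le\rho\le\rho_0.$$

Multiplying over dyadic scales gives $\mu(r)\gtrsim\delta\log^2(1/r)$. Hence $\lambda'-\lambda=o(|t-t'|)$. Locally, then, $\lambda$ is a function of $t$ with derivative zero on its domain. Its range is null.

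*Case 2: some blow-up is ice free or ice covered.* By symmetry, consider the first possibility. After a countable subdivision of $\Sigma$, Proposition 3.10 holds with uniform constants.

Let $\lambda<\lambda'$ have points $z,z'$ at a small distance $r$, and put $z''=(x',t'-2r^2)$. The proposition at $z$ gives $u^\lambda(z'')\ge0$. At $z'$ it gives $u^{\lambda'}(z'')\lesssim r^4$. So $\lambda'-\lambda\lesssim r^4$, and Lemma 3.11(1) applies.

*Case 3: $q_r$ is bounded and no blow-up is ice free or ice covered.* By (3.18), $|\lambda'-\lambda|\lesssim d(z,z')^2$. We check the remaining hypothesis of Lemma 3.11(2) at a fixed $z=z(\lambda)$.

First suppose $u_{r_k}\to u_0$, with $u_0$ stationary for $t\le0$. We claim that

$$m(r_k/2)/m(r_k)\to\infty. \tag{3.19}$$

If $u_0$ changes sign, this follows from (3.7) and (3.17).

If $u_0\ge0$ and $u_0\not\equiv0$, then $\Delta u_0=c\,\mathbf 1_{\{u_0>0\}}$. Since $u_0(0)=0$, the minimum principle gives $c>0$. Then $\Delta u_0=c+g_0\iota_0$ shows that $u_0$ is ice free, which was excluded. The case $u_0\le0$ is symmetric.

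If $u_0\equiv0$, then $\iota_0=-c/g_0\in(0,1)$. By (3.2), at every time when $\mathcal D$ is small, ice and water each fill a definite fraction of $B_{1/2}$. The relative isoperimetric inequality and the coarea formula bound the right side of (3.7) from below, as $\delta\downarrow0$, by a multiple of $1/\sup_{Q_1}|\nabla u_{r_k}|$. This tends to infinity, so (3.19) holds.

Fix $\theta$ and let $r_k=2\theta^k$. By (3.8), for large $K$ the integers with $m(r_k/2)\le Km(r_k)$ have lower density at least $0.99$. By (3.19), every blow-up $u_0$ along these integers is nonstationary for $t\le0$.

Take points $z(\lambda_k)$ at distance $O(r_k)$ from $z$, whose rescaled positions converge to $(y_*,t_*)$. By the uniformity on $\Sigma$, a subsequence of the rescaled $u^{\lambda_k}$ converges to $\tilde u(y-y_*,t-t_*)$, where $\tilde u$ is self-similar for $t\le0$. Since the family is ordered,

$$w=|\tilde u(y-y_*,t-t_*)-u_0(y,t)|$$

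is supercaloric. Hence $\int w(\sqrt\tau\,y,-\tau)\,d\gamma\le w(0,0)$ for all $\tau>0$. Dividing by $\tau$ and letting $\tau\to\infty$ gives $\tilde u=u_0$ for $t\le0$. Dividing by $\sqrt\tau$ then gives $y_*\cdot\nabla u_0=0$, because $u_0$ is $C^{3/4}$ in time.

Suppose $t_*\ne0$. The limit of $w(\sqrt\tau\,y,\tau t)$ shows that one of $\pm\partial_tu_0$ is supercaloric for $t<0$. It is homogeneous of degree zero, so its profile $V$ satisfies $(\mathcal L-1)V\le0$. Integration against $\gamma$ gives equality, and therefore $V$ is constant. By Lemma 3.7 the constant is zero, contrary to $u_0$ being nonstationary. So $t_*=0$.

Likewise, $u_0$ cannot be invariant in two spatial directions, since it would then equal $at$. So all the limits $(y_*,t_*)$ lie on one line of constant time, determined by $u_0$. By compactness, the hypothesis of Lemma 3.11(2) holds. ∎

### 3.7. Proof of the main result

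**Lemma 3.12.** *A solution $u$ with $C^1$ data that is transversal on $[0,t_*]$ is the only solution with these data on $[0,t_*]$.*

*Proof.* Suppose another solution $u'$ agrees with $u$ up to a time $t_0<t_*$. We show that they agree on $[t_0,t_0+\tau]$ for small $\tau$.

The singular points at time $t_0$ form a compact set, which is empty if $t_0=0$. Choose neighborhoods $\Omega_0\Subset\Omega_1$ of this set such that, for $t$ near $t_0$, either $u_t\ge c_1$ or $u_t\le-c_1$ on each component of $\Omega_1$. For these times all zeros outside $\Omega_0$ are regular, and $u_t$ is bounded on $\Omega_1\setminus\Omega_0$. With suprema over $t_0\le t\le t_0+\tau$, put

$$\delta_0=\sup_{M\setminus\Omega_1}|u'-u|+\tau\sup|\overline{u'}-\overline u|.$$

Then $\delta_0\lesssim\tau$. Let $\delta>0$ satisfy $\delta_0\le\delta\lesssim\tau$.

On a component where $u_t\ge c_1$, define

$$\psi_\pm(x,t)=u(x,t\pm\sigma(t)),\qquad \sigma(t)=K\delta\Big(1+\frac{t-t_0}\tau\Big).$$

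For a large fixed $K$, we have $\psi_-<u'<\psi_+$ on the parabolic boundary. The term $\sigma'u_t\ge c_1K\delta/\tau$ dominates the errors $C\sigma+\kappa\delta/\tau$ coming from the coefficients and the mean. So (E1) gives $\psi_-<u'<\psi_+$ throughout. On the other components we reverse the shifts.

Two facts follow.

- In $\Omega_0\times[t_0,t_0+\tau]$, the set $\{\iota'\ne\iota\}$ meets each line $x=\text{const}$ in length $O(\delta)$.
- Outside $\Omega_0$ we have $|u'-u|\lesssim\delta$. So at each time, $\{\iota'\ne\iota\}$ lies there in a strip of width $O(\delta)$ about the regular ice line.

Integrating the equation over $M$ gives $|\overline{u'}-\overline u|\lesssim\delta$. The integral of $G(x,\cdot,s)$ over the strip is $O(\delta/\sqrt s)$. Thus, for $x\notin\Omega_1$, Duhamel's formula gives

$$|u'-u|\lesssim\delta\big(\sqrt\tau+e^{-1/(C\tau)}+\tau\big).$$

For small $\tau$ we get $\delta_0\le\delta/2$, so $\delta_0=0$. Letting $\delta\to0$ in the barriers gives $u'=u$ in $\Omega_1$ as well. ∎

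*Proof of Theorem 3.2.* Let $\mathcal O(t_*)$ be the set of data that have a solution transversal on $[0,t_*]$. By compactness, such a solution $u$ is transversal on a slightly longer interval. It is unique there by Lemma 3.12.

Any solutions $u_k$ whose data converge in $C^1$ to those of $u$ therefore converge to $u$, uniformly in $C^1(M)$ on that interval. Near regular points of $u$, the zeros of $u_k$ are regular. Near monotone points of $u$, Lemma 3.6 shows that $\partial_tu_k$ has a fixed sign and is bounded away from zero. Hence $u_k$ is transversal for large $k$. So $\mathcal O(t_*)$ is open, and parts 1 and 2 hold.

Let $T_0\in C^2(M)$, and choose any solution for each of the data $T_0+\lambda$. These form a monotone family with $f_1=0$. For almost every $\lambda$, the classical Sard theorem excludes singular points at $t=0$, and Theorem 3.5 excludes degenerate points at $t>0$. This proves part 3, and with it the density of $\mathcal O(t_*)$. ∎

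### 3.8. Proofs of the corollaries

*Proof of Corollary 3.3.* Near a regular point, $u$ is $C^1$ in $(x,t)$ by Section 2.3. Near a monotone point, the zero set is a graph $t=\varphi(x)$ with

$$|\varphi(x')-\varphi(x)|\lesssim|u(x',\varphi(x))|.$$

As in [1], this gives $\nabla\varphi=0$ at singular points and $|\nabla\varphi|\lesssim|\nabla u|$ at regular ones. So $\varphi$ is $C^1$.

The singular times form a closed set, and it remains to show that this set is null. At singular points with bounded $q_r$, we have $|\varphi(x')-\varphi(x)|\lesssim|x'-x|^2$. Lemma 3.11(1) applies to them after a countable subdivision.

Suppose instead that $|q_r|\to\infty$ at $(x,\varphi(x))$. A singular point over $x'$, with $|x'-x|\le\rho$, lies at parabolic distance $O(\rho|q_\rho|^{1/2})$. The gradient vanishes there, so (E2) gives

$$|X_\rho(x'-x)|\lesssim\rho|q_\rho|^{1/2}=o(\rho|X_\rho|).$$

Hence all such $x'$ lie within $o(\rho)$ of a line. The oscillation of $\varphi$ is $O(\rho^2\log(1/\rho))$, so Lemma 3.11(2) applies. ∎

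Corollary 3.4 is an analogue of Hirsch's generic convergence theorem for monotone semiflows [15]. That theorem does not apply here, since (2.1) does not define a semiflow.

*Proof of Corollary 3.4.* Replacing $A$ by $A-R\lambda$, we write the equation for $v=T-T_c$ as

$$v_t-\Delta v+bv-\kappa\overline v=\hat f(x)+\lambda-\hat g(x)\iota,\qquad b>\kappa.$$

Large constants are barriers, so solutions are bounded. The energy

$$\int_M\Big(\tfrac12|\nabla v|^2+\tfrac b2v^2-\tfrac\kappa2\overline v^{\,2}-(\hat f+\lambda)v-\hat gv^-\Big)$$

decreases at the rate $\int v_t^2$. Hence orbits are precompact in $C^1$, and their limit points are equilibria.

Fix $v_0\in C^2$, and take solutions $v^\lambda$ with data $v_0+\lambda$. By comparison, $v^{\lambda'}-v^\lambda\ge\min(1,1/b)(\lambda'-\lambda)$. Monotonicity and a diagonal argument give times $t_k\to\infty$ such that, for every $\lambda$, $v^\lambda(t_k)$ converges to an equilibrium $\phi^\lambda$.

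Both $e^{bt}v^\lambda$ and $e^{bt}\phi^\lambda$ are monotone families, and a singular point of an equilibrium is degenerate. By Theorem 3.5 and the classical Sard theorem, for almost every $\lambda$:

- $v^\lambda$ is transversal for all time;
- $\phi=\phi^\lambda$ has no singular point;
- $\|\phi^{\lambda+\delta}-\phi\|_{L^1}=O(|\delta|)$, and hence $\phi^{\lambda+\delta}\to\phi$ in $C^1$ as $\delta\to0$.

We show that $\phi$ is isolated. Let $\mathcal K$ be the inverse of $\psi\mapsto-\Delta\psi+b\psi-\kappa\overline\psi$. Its kernel is positive, with a logarithmic singularity. Define the positive operator

$$\mathcal T\psi=\mathcal K\big(\hat g\,\psi\,|\nabla\phi|^{-1}\,\mathcal H^1|_{\{\phi=0\}}\big)$$

on $C(M)$. Suppose $\phi_k\to\phi$ in $C^1$ and $\|\phi_k-\phi\|_\infty\lesssim\delta_k\to0$. Then $\iota-\iota_k$ is supported in a strip of width $O(\delta_k)$. So the functions $\mathcal K(\hat g(\iota-\iota_k))/\delta_k$ are equicontinuous, and they tend to $\mathcal T\psi$ whenever $(\phi_k-\phi)/\delta_k\to\psi$ uniformly.

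Apply this to $\phi^{\lambda+\delta}-\phi$, normalized first by its supremum. Every limit is nonzero, so the $L^1$ bound shows that the supremum is $O(\delta)$. Normalizing by $\delta$ now gives a continuous $w>0$ with $w=\mathcal K1+\mathcal Tw$. Thus $\mathcal T$ has spectral radius less than one. A sequence of other equilibria with the same $\lambda$, tending to $\phi$, would give a nonzero $\psi=\mathcal T\psi$. So $\phi$ is isolated.

By (E1), a solution lying strictly between $\phi^{\lambda-\delta}$ and $\phi^{\lambda+\delta}$ stays there. For small $\delta$ it therefore converges to $\phi$. After one unit of time it is also so close to $\phi$ in $C^1$ that it has no singular point. In particular, $\phi$ is asymptotically stable.

The solution $v^\lambda$ enters this region at some time $t_k$. By Theorem 3.2 on $[0,t_k+1]$ and Lemma 3.12, a whole $C^1$ neighborhood of $v_0+\lambda$ has all the asserted properties. Finally, let $v_0$ range over a countable subset of $C^2$ that is dense in $C^1$. For almost every $\lambda$, the union of the resulting neighborhoods is open and dense. ∎

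## 4. Two Examples

**The exceptional set can be nonempty.** Take $s,\alpha_1,\alpha_2$ constant, with

$$Qs(1-\alpha_2)<A+BT_c<Qs(1-\alpha_1).$$

Starting from $T_0\equiv T_c$, the planet can warm to the ice free state, freeze to the snowball state, or remain at $T_c$ with an intermediate albedo. All three are solutions.

**Singular points cannot be perturbed away.** Let $s$ be independent of time, and take $A$ so large that $Qs(1-\alpha_1)<A+BT_c$ everywhere. By the maximum principle, every solution eventually falls below $T_c$. If $T_0>T_c$, the temperature first reaches $T_c$ at a spatial minimum, which is a singular point. This happens for an open set of data, so any generic theory has to continue solutions through singular points.

## 5. Concluding Discussion

### 5.1. Conclusion

With diffusion present, Budyko's rule that ice lies below the critical temperature determines the motion of the ice line for an open and dense set of initial states. This holds for arbitrary smooth geography and time dependent insolation. Near each point where the ice changes its topology, the temperature is strictly rising or strictly falling. Under steady insolation, and for almost every greenhouse parameter, the generic climate settles at a stable equilibrium.

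### 5.2. Future Directions

We have shown that the singular times form a closed null set. It is natural to ask whether they are generically finite, which would call for perturbations other than monotone ones. The proof uses dimension two in the nondegeneracy of harmonic quadratic forms, in the recurrence of diffusion and in the covering arguments. The analogue of Theorem 3.5 in higher dimensions, relevant to combustion, is left open. Finally, the ice here responds to temperature at once. A two dimensional ice edge moving with speed $\epsilon(T-T_c)$, as in [21], would be the natural model in which to combine geography with the slow response of ice sheets.

## References

[1] M. Allen and G. Bokolo-Tamba, *Regularity of the free boundary in an unstable parabolic problem*, arXiv:2508.15997.

[2] J. Andersson, H. Shahgholian and G. S. Weiss, *Uniform regularity close to cross singularities in an unstable free boundary problem*, Comm. Math. Phys. 296 (2010).

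[3] J. Andersson and G. S. Weiss, *Cross-shaped and degenerate singularities in an unstable elliptic free boundary problem*, J. Differential Equations 228 (2006).

[4] S. M. Bates, *Toward a precise smoothness hypothesis in Sard's theorem*, Proc. Amer. Math. Soc. 117 (1993).

[5] M. I. Budyko, *The effect of solar radiation variations on the climate of the Earth*, Tellus 21 (1969).

[6] L. A. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz*, Comm. Pure Appl. Math. 42 (1989).

[7] J. Cheeger and A. Naber, *Lower bounds on Ricci curvature and quantitative behavior of singular sets*, Invent. Math. 191 (2013).

[8] O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, *Mean curvature flow with generic initial data*, Invent. Math. 237 (2024).

[9] J. I. Díaz, J. Hernández and L. Tello, *On the multiplicity of equilibrium solutions to a nonlinear diffusion equation on a manifold arising in climatology*, J. Math. Anal. Appl. 216 (1997).

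[10] J. I. Díaz and L. Tello, *A nonlinear parabolic problem on a Riemannian manifold without boundary arising in climatology*, Collect. Math. 50 (1999).

[11] E. Feireisl and J. Norbury, *Some existence, uniqueness and nonuniqueness theorems for solutions of parabolic equations with discontinuous nonlinearities*, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991).

[12] A. Figalli, X. Ros-Oton and J. Serra, *Generic regularity of free boundaries for the obstacle problem*, Publ. Math. IHÉS 132 (2020).

[13] R. Gianni and J. Hulshof, *The semilinear heat equation with a Heaviside source term*, European J. Appl. Math. 3 (1992).

[14] Y. Giga and R. V. Kohn, *Asymptotically self-similar blow-up of semilinear heat equations*, Comm. Pure Appl. Math. 38 (1985).

[15] M. W. Hirsch, *Stability and convergence in strongly monotone dynamical systems*, J. Reine Angew. Math. 383 (1988).

[16] R. Monneau and G. S. Weiss, *An unstable elliptic free boundary problem arising in solid combustion*, Duke Math. J. 136 (2007).

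[17] G. R. North, *Theory of energy-balance climate models*, J. Atmos. Sci. 32 (1975).

[18] W. D. Sellers, *A global climatic model based on the energy balance of the earth-atmosphere system*, J. Appl. Meteorol. 8 (1969).

[19] J. Walsh, *Diffusive heat transport in Budyko's energy balance climate model with a dynamic ice line*, arXiv:1607.07769.

[20] G. S. Weiss, *Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems*, SIAM J. Math. Anal. 30 (1999).

[21] E. R. Widiasih, *Dynamics of the Budyko energy balance model*, SIAM J. Appl. Dyn. Syst. 12 (2013); arXiv:1105.4918.
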